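\documentclass[fleqn,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ea}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\sa}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\pl}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ef}{\eqref}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fR}{\mathfrak R}
\newcommand{\bz}{\boldsymbol\zeta}

\begin{document}

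\begin{center}
{\large\bf The Sharp Regularity Threshold for the Stability of Barenblatt Solutions in Spherically Symmetric Inviscid Flows with Damping and Physical Vacuum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For spherically symmetric motions in the physical vacuum free boundary problem of the three-dimensional compressible Euler equations with damping, we determine the regularity needed for the nonlinear stability of Barenblatt solutions. For every adiabatic exponent $\ga>1$, a perturbation which is small in the scale-invariant weighted Besov space of order $s_*=2+1/(\ga-1)$ and summation index $1$ generates a unique global solution, which is smooth if the data are. The velocity need not be Lipschitz. The density and the vacuum boundary converge to those of the Barenblatt solution, and the leading term of the difference is identified. The hypothesis is optimal: every larger space of the $L^2$-based Besov scale, including the critical Sobolev space, contains arbitrarily small smooth perturbations whose solutions break down in finite time.
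\end{abstract}

\section{Introduction}
A ball of isentropic gas which is subject to friction and surrounded by vacuum moves, in spherical symmetry, according to
\be\label{euler}\begin{split}
&(r^2\rho)_t+(r^2\rho u)_r=0,\quad \rho(u_t+uu_r)+(\rho^\ga)_r=-\rho u\quad {\rm in}\ \ (0,R(t)),\\
&\rho>0\ \ {\rm in}\ \ [0,R(t)),\quad \rho(R(t),t)=0,\quad u(0,t)=0,\quad \dot R(t)=u(R(t),t),\\
&(\rho,u)(r,0)=(\rho_0,u_0)(r)\quad{\rm on}\ \ (0,R(0)).
\end{split}\ee
Here $\rho$ is the density, $u$ the radial velocity, $R(t)$ the radius of the ball and $\ga>1$ the adiabatic exponent. With $c=\sqrt{\ga\rho^{\ga-1}}$ denoting the sound speed, the vacuum is called physical if $-\infty<(c^2)_r<0$ at $r=R(t)$. Throughout the paper
$$\al:=\frac1{\ga-1},\qquad \ka:=3\ga-1,\qquad s_*:=\al+2,\qquad l:=[\al]+4.$$

Dropping the acceleration in \ef{euler} leads to Darcy's law and the porous media equation $\rho_t=\Delta\rho^\ga$. Its Barenblatt solution (cf. \cite{ba}) is
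\be\label{baren}
\bar\rho=(1+t)^{-\frac3\ka}\Big(A-B(1+t)^{-\frac2\ka}r^2\Big)^\al,\quad
\bar u=\frac{r}{\ka(1+t)},\quad \bar R=\sqrt{A/B}\,(1+t)^{\frac1\ka},
\ee
where $B=(\ga-1)/(2\ga\ka)$. We always choose $A$ so that $\bar\rho$ has the mass $M=\int r^2\rho_0\,dr$.

Liu \cite{Liu} found explicit solutions of \ef{euler} that approach \ef{baren}, and asked about general solutions. For small perturbations, the question was answered by Luo and Zeng \cite{LZ} in one dimension and by Zeng \cite{HZ} for problem \ef{euler}. The convergence rates were improved by arbitrary powers of $\ln t$ in \cite{Z2}. The symmetry assumption was removed in \cite{Z3} for almost global solutions and in \cite{Z4} for global ones. These theorems require smallness in weighted Sobolev norms of high order. Counted in derivatives of the velocity, the order is $l>\al+3$ in \cite{LZ,HZ,Z2} and at least $[\al]+7$ in the three-dimensional theorem of \cite{Z4}. The local theory (cf. \cite{CS,JM,LXZ}) has similar restrictions. The low regularity theorem of Ifrim and Tataru \cite{IT} requires an order $s>\al+5$ in three dimensions and $s>\al+3$ in one dimension. The latter is the condition under which the velocity is Lipschitz up to the boundary, and it lies one full derivative above the exponent $s_*$ given by one-dimensional scaling at the boundary.

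In this paper we show that $s_*$ is the true threshold for \ef{euler}, and we settle the endpoint. Let $\cX^s_q$ be the weighted Besov spaces of Section 2.3; for $q=2$ they form the scale of weighted Sobolev spaces used in the works above. We prove:
\begin{quote}
{\it All smooth perturbations which are sufficiently small in $\cX^s_q$ generate global smooth solutions if and only if $s>s_*$, or $s=s_*$ and $q=1$.}
\end{quote}
Moreover, the problem is globally well posed for small data in $\cX^{s_*}_1$, smooth or not. The relative deviation from the ansatz of \cite{HZ} decays at the optimal rate $(1+t)^{-1}$, in place of $(1+t)^{-1/\ka}$ in \cite{HZ}. Below the threshold, breakdown can be caused by a perturbation of the velocity alone, supported far from the center and the boundary. In particular, the growth of the number of derivatives as $\ga\to1$ cannot be avoided.

The reason for the threshold is that sound waves focus at a physical vacuum. In the acoustic distance to the boundary, the relative perturbation of the density behaves like a radial solution of a quasilinear wave equation in dimension $2\al+4$, with the boundary as the origin (see \cite{Ma} for this point of view). At the critical regularity its gradient need not be bounded, so the energy method alone does not close. We show that the gradient is dominated by an integrable function of the acoustic distance which is independent of time. The primitive of this function serves as a Morawetz multiplier, and the resulting space-time term absorbs the nonlinear errors. To obtain estimates for all time, we first divide the perturbation by the linear mode generated by time translations.

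Several of the tools are borrowed. The Lagrangian setting and the ansatz are those of \cite{LZ,HZ}. Raising the weight with each normal derivative goes back to \cite{JM}, and the polynomial eigenfunctions at the Barenblatt profile are described in \cite{Se}. For the multiplier method see \cite{Mo,MS}. Closest to our use of it is the work of Wang \cite{Wa}, who reached almost critical regularity for radial quasilinear wave equations on $\mathbb R^n$. The passage from estimates of integer order to a Besov estimate is the frequency envelope argument of \cite{IT,ABITZ}, and the proofs of breakdown follow the method of characteristics (cf. \cite{Lax}). Spherical symmetry is used in an essential way, and we make no claim about the threshold without it.

\section{Reformulation of the problem and main results}
\subsection{Lagrangian variables}
For $0\le r\le\bar R(0)$, define $\eta(r,t)$ by
$$\eta_t=u(\eta,t),\qquad \int_0^{\eta(r,0)}x^2\rho_0(x)\,dx=\int_0^rx^2\bar\rho(x,0)\,dx.$$
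Then \ef{euler} is equivalent to
\be\label{lag}
\eta_{tt}+\eta_t+\frac{\ga}{\ga-1}\frac{(f^{\ga-1})_r}{\eta_r}=0,\qquad
f:=\rho(\eta,t)=\frac{r^2(A-Br^2)^\al}{\eta^2\eta_r},
\ee
with $\eta(0,t)=0$. The flow of $\bar u$ is $\bar\eta=r(1+t)^{1/\ka}$.

\subsection{Ansatz}
The function $a(t)r$ solves \ef{lag}, with the same initial data as $\bar\eta$, if
\be\label{ode}
a''+a'=\ka^{-1}a^{1-\ka},\qquad a(0)=1,\quad a'(0)=\ka^{-1}.
\ee
It is proved in the Appendix of \cite{HZ} that, for $t\ge0$,
\be\label{decay}
(1+t)^{\frac1\ka}\le a\le C(1+t)^{\frac1\ka},\quad a'\ge0,\quad |a^{(i)}|\le C(1+t)^{\frac1\ka-i}\quad(i=1,2,3).
\ee
We use $z=Br^2/A\in[0,1]$ as the space variable and write
$$\eta=a(t)\,r\,(1+\zeta(z,t)),\quad P:=1+\zeta,\quad Q:=1+\zeta+2z\zeta_z,\quad J:=P^2Q,\quad w:=(P-1,Q-1).$$
Thus $\eta_r=aQ$ and $f^{\ga-1}=A(1-z)(a^3J)^{1-\ga}$. With $\vp:=a'/a$ and $\omega:=(\ka a^\ka)^{-1/2}$, equation \ef{lag} becomes
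\be\label{pert}\begin{split}
&\zeta_{tt}+(1+2\vp)\zeta_t+\omega^2N(\zeta)=0,\qquad N(\zeta):=P+Q^{-1}\big((1-z)J^{1-\ga}\big)_z,\\
&(\zeta,\zeta_t)|_{t=0}=(\zeta_0,\zeta_1).
\end{split}\ee
Data and solutions are called {\it smooth} if they are $C^\infty$ for $z\in[0,1]$ and $P,Q>0$ there. Smooth data satisfy the physical vacuum condition.

\subsection{Main results}
Set
$$\sa:=z(1-z),\qquad \mu_k:=z^{3/2}(1-z)^\al\sa^k,\qquad \|g\|_k^2:=\int_0^1\mu_k\,g^2\,dz.$$
Let $S_j$, $j\ge0$, be the orthogonal projection in $L^2(\mu_0dz)$ onto the polynomials of degree less than $2^j$, and let $\Delta_j=S_j-S_{j-1}$ with $S_{-1}=0$. For $s\ge0$ and $1\le q\le\infty$, define
$$\|g\|_{\cB^s_q}:=\Big\|\big(2^{js}\|\Delta_jg\|_0\big)_{j\ge0}\Big\|_{\ell^q},\qquad
\|(g_0,g_1)\|_{\cX^s_q}:=\|g_0\|_{\cB^{s+1}_q}+\|g_1\|_{\cB^s_q}.$$
For integers $k$ we write $\cH^k=\cB^k_2$ and $\cX^k=\cX^k_2$. As recalled in Section 3.1,
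\be\label{sob}
\|g\|_{\cH^k}^2\ \ \text{is equivalent to}\ \ \sum_{i=0}^k\|\pl_z^ig\|_i^2 .
\ee
We measure solutions by
$$\bz(t):=\big((1+t)\zeta,\ (1+t)^{3/2}\zeta_t\big),\qquad
\cE(T):=\sum_{j\ge0}\ \sup_{0\le t\le T}\|\Delta_j\bz(t)\|_{\cX^{s_*}_1},$$
so that $\cE(0)=\|(\zeta_0,\zeta_1)\|_{\cX^{s_*}_1}$. A {\it solution} on $[0,T]$ is a function $\zeta\in C([0,T];\cH^3)\cap C^1([0,T];\cH^2)$ with $\cE(T)<\infty$ and $P,Q>0$ which satisfies \ef{pert} in the sense of distributions. By dominated convergence, $\bz$ is then continuous in $\cX^{s_*}_1$ and $\cE$ is continuous on $[0,T]$.

\begin{thm}\label{thm1}
Let $\ga>1$. There are positive constants $\bar\delta$ and $C$, depending only on $\ga$, such that for $\cE(0)\le\bar\delta$ problem \ef{pert} has a unique global solution, and
\be\label{main}
\sup_{t\ge0}\Big\{(1+t)\|\zeta\|_{\cB^{s_*+1}_1}+(1+t)^{3/2}\|\zeta_t\|_{\cB^{s_*}_1}\Big\}\le\cE(\infty)\le C\cE(0).
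\ee
The solution depends continuously on the data in the norm $\cE(\infty)$. If the data are smooth, the solution is smooth for all time, whatever the size of their higher norms.
\end{thm}

For smooth data, the norm in \cite{HZ} dominates that of $\cX^l$: the weights agree near the boundary, and near the center one subtracts a Taylor polynomial in $r$ and uses Hardy's inequality. Since $l>s_*+1$, more than one derivative is gained. By \ef{bump} below, Theorem \ref{thm1} applies, for instance, to small multiples of $\zeta_0=(1-z)^{1+\vartheta}$, $\zeta_1=(1-z)^{1/2+\vartheta}$ for any $\vartheta>0$. The rate $(1+t)^{-1}$ is attained by the solutions $\zeta=a(t+t_0)/a(t)-1$.

In the original variables we obtain the following.

\begin{thm}\label{thm2}
Let $\cE(0)\le\bar\delta$ and $\Theta(t):=\dfrac{3\ga-2}{(3\ga-1)^2}\dfrac{\ln(1+t)}{1+t}$. The corresponding global solution of \ef{euler} satisfies, for $0\le r\le\bar R(0)$ and $t\ge0$,
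\begin{align}
&R(t)=\bar R(t)\big[1+\Theta(t)+O((1+t)^{-1})\big],\label{t21}\\
&\rho(\eta(r,t),t)=\bar\rho(\bar\eta(r,t),t)\big[1-3\Theta(t)+O((1+t)^{-1})\big],\label{t22}\\
&|u(\eta(r,t),t)-\bar u(\bar\eta(r,t),t)|\le C(1+t)^{\frac1\ka-\frac32},\label{t23}\\
&C^{-1}(1+t)^{\frac1\ka-1}\le-(\rho^{\ga-1})_\eta\le C(1+t)^{\frac1\ka-1}\quad{\rm for}\ \ R(t)/2\le\eta<R(t).\label{t24}
\end{align}
The constants depend only on $\ga$ and $M$.
\end{thm}

The last theorem shows that the space in Theorem \ref{thm1} cannot be enlarged within the scale.

\begin{thm}\label{thm3}
Let $\ga>1$ and $\delta>0$.

{\rm(i)} For every $q\in(1,\infty]$ there are smooth data with $\|(\zeta_0,\zeta_1)\|_{\cX^{s_*}_q}\le\delta$ for which \ef{pert} has no smooth solution on $[0,\delta]$.

{\rm(ii)} For every $s\in[3/2,s_*)$ there is $\zeta_1\in C_c^\infty(1/4,3/4)$ with $\|\zeta_1\|_{H^s(\mathbb R)}+\|\zeta_1\|_{C^{s-1/2}(\mathbb R)}\le\delta$ such that \ef{pert} with the data $(0,\zeta_1)$ has no smooth solution on $[0,T_0]$. Here $T_0$ depends only on $\ga$.
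\end{thm}

Since $\cX^s_q\subset\cX^{s_*}_1$ for $s>s_*$ and $\cX^{s_*}_2\subset\cX^s_q$ for $s<s_*$, Theorems \ref{thm1} and \ref{thm3}(i) give the equivalence stated in the introduction. The data in (i) are concentrated at the boundary, where $\rho_0$ is far from the Barenblatt density in relative terms. In (ii), $\rho_0$ is exactly the Barenblatt density and the velocity perturbation is small in $C^1$. Our optimality statement concerns the $L^2$-based scale; we do not decide whether smallness in a H\"older norm of order between $s_*-1/2$ and $s_*$ suffices.

\section{Proof of Theorem \ref{thm1}}
We work under the {\it a priori} assumption
\be\label{apb}
\cE(T)\le\ea_0,
\ee
where $\ea_0\in(0,1)$ is small and depends only on $\ga$. In Section 3.2 we deduce pointwise bounds involving a weight $m(z)$ that is adapted to the solution. In Section 3.3 the nonlinear terms are estimated with this weight. In Section 3.4 we bound a solution in $\cX^l$, and the difference of two solutions in $\cX^1$, uniformly in time and with no smallness other than \ef{apb}. These two bounds are interpolated in Section 3.5 to recover \ef{apb}.

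\subsection{Preliminaries}
{\bf Notations.} We write $g\les h$ for $g\le Ch$, and $g\sim h$ for $g\les h\les g$. In this section $C$ depends only on $\ga$ and on the number of derivatives taken. We set $\pl=\pl_z$, $\int=\int_0^1dz$, $\langle g\rangle=\int\mu_0g/\int\mu_0$ and $x=\min\{z,1-z\}$. A {\it dyadic interval} is a component of a set $\{2^{-i-1}<x<2^{-i}\}$, $i\ge1$.

\vskip0.2cm
{\bf Acoustic time.} Since $a$ increases, solving \ef{ode} for $a'$ gives $a'\ge\ka^{-1}a^{1-\ka}$. Together with \ef{decay}, this shows that
$$\vp\sim\omega^2\sim(1+t)^{-1},\qquad |\vp'|\les(1+t)^{-2}.$$
Let $\tau=\int_0^t\omega\,dt'$. Then \ef{pert} reads
\be\label{zt}
\zeta_{\tau\tau}+b_0\zeta_\tau+N(\zeta)=0,\qquad b_0:=\omega^{-1}(1+2\vp+\omega'/\omega).
\ee
Equation \ef{ode} says that $\vp'+\vp^2+\vp=\omega^2$. Differentiating it gives $\vp''+(1+2\vp)\vp'+\ka\omega^2\vp=0$, that is, $\vp_{\tau\tau}+b_0\vp_\tau+\ka\vp=0$. Hence $V=\zeta/\vp$ satisfies
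\be\label{Veq}
V_{\tau\tau}+bV_\tau+\vp^{-1}N(\vp V)-\ka V=0,\qquad b:=b_0+2\vp_\tau/\vp .
\ee
We have $\omega b=1+O((1+t)^{-1})$, so $b\to\infty$ and
\be\label{Xi}
\Xi:=\vp+|\vp_\tau|+\vp^2|b|+(1-b)_+\quad\text{satisfies}\quad\int_0^\infty\Xi\,d\tau<\infty.
\ee
Also, $\|(V,V_\tau)\|_{\cX^k}\sim\|\bz\|_{\cX^k}$ uniformly in time.

\vskip0.2cm
{\bf Weighted spaces.} Let
$$\cJ_kW:=\mu_k^{-1}(\mu_{k+1}W_z)_z=\sa W_{zz}+\big[(k+\tfrac52)(1-z)-(\al+k+1)z\big]W_z .$$
The orthonormal polynomials $p_n$ of $L^2(\mu_0dz)$ are Jacobi polynomials (cf. \cite[Chapter IV]{Sz}). Their derivatives $\pl^kp_n$, $n\ge k$, are orthogonal in $L^2(\mu_kdz)$ and are eigenfunctions of $-\cJ_k$ with the eigenvalues $(n-k)(n+k+\al+5/2)$. Therefore
$$\|\pl^kp_n\|_k^2=\prod_{i<k}(n-i)(n+i+\al+5/2).$$
This gives \ef{sob} and the Poincar\'e inequality $\|g-\langle g\rangle\|_0\les\|g_z\|_1$. We use Hardy's inequality
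\be\label{hardy}
\int_0^{1/2}x^{\theta-2}g^2\,dx\le C(\theta)\int_0^{1/2}x^\theta(g^2+g_x^2)\,dx,\qquad\theta>1,
\ee
which implies $\|g\|_{k-1}\les\|g\|_k+\|g_z\|_{k+1}$ for $k\ge0$. We also use
\be\label{sup}
\sup_Ig^2\les|I|^{-1}\int_Ig^2+|I|\int_Ig_z^2
\ee
on intervals $I$. If $g$ is a polynomial of degree less than $\la=2^j$, then
\be\label{bern}
|\pl^ig(z)|\les\la^{2i+\theta+1}(1+\la\sqrt x)^{-\theta-i-\frac12}\|g\|_0,
\ee
where $\theta=3/2$ for $z\le1/2$ and $\theta=\al$ for $z\ge1/2$. A proof is given in the Appendix. Up to constants, the right-hand side increases with $i$.

Finally, let $\chi\in C^\infty[0,\infty)$ have bounded support. By \ef{sob}, $\|\chi(4^j(1-z))\|_{\cH^k}\le C(\chi,k)2^{j(k-\al-1)}$. We apply $\Delta_i$, use this bound with $k=0$ for $i\le j$ and with some $k>s$ for $i>j$, and sum by Young's inequality. The result is
\be\label{bump}
\Big\|\sum_jc_j2^{j(\al+1-s)}\chi(4^j(1-z))\Big\|_{\cB^s_q}\le C(\chi,s)\|(c_j)\|_{\ell^q},\qquad s>0.
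\ee

\subsection{Pointwise estimates}
Let $\beta=\min\{\al,1/2\}$. Given numbers $e_j\ge0$ with $\sum e_j\le2$, define
\be\label{m}
m(z):=z^{-1/4}\ \ (z\le\tfrac12),\qquad m(z):=1+\sum_{j\ge0}\frac{2^je_j}{(1+2^j\sqrt{1-z})^{1+\beta}}\ \ (z>\tfrac12).
\ee
With constants independent of $(e_j)$,
\be\label{mprop}
1\le m\les\sa^{-1/2},\qquad\int m\,\sa^{-1/2}\les1 .
\ee
On each half of $(0,1)$, $m$ is nonincreasing and $x^{3/4}m$ is nondecreasing in $x$. In particular, $m$ is comparable to a constant on each dyadic interval.

\begin{lem}\label{lempt}
Suppose that $\|\Delta_j\bz(t)\|_{\cX^{s_*}_1}\le\ea_0e_j$ for all $j$, and let $\ea=\ea_0\vp(t)$. Then at time $t$, for every dyadic interval $I$,
\be\label{pt}
|w|\les\ea,\qquad|w_\tau|+\sqrt\sa\,|w_z|\les\ea m,\qquad\frac1{|I|}\int_I\sa^3|w_{zz}|^2\les\ea^2\inf_Im^2 .
\ee
\end{lem}
{\bf Proof}. The hypothesis gives $2^{j(\al+3)}\|\Delta_j\zeta\|_0+2^{j(\al+2)}\|\Delta_j\zeta_\tau\|_0\les\ea e_j$. Note that
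\be\label{wz}
\pl^iw=\big(\pl^i\zeta,\ (2i+1)\pl^i\zeta+2z\pl^{i+1}\zeta\big).
\ee

{\bf Step 1} (near the center). We have $\|\zeta\|_{\cH^3}+\|\zeta_\tau\|_{\cH^2}\les\ea$. By \ef{hardy} and \ef{wz},
\be\label{center}
\int_0^{1/2}\big(z^{\frac52}|w_{zz}|^2+z^{\frac12}|w_z|^2+z^{\frac32}|w_{\tau z}|^2+z^{-\frac12}|w_\tau|^2\big)dz\les\ea^2 .
\ee
This contains the third estimate in \ef{pt}. Applying \ef{sup} on dyadic intervals, we get $|w_\tau|\les\ea z^{-1/4}$ and $|w_z|\les\ea z^{-3/4}$. In particular $|w(z)-w(1/2)|\les\ea$.

{\bf Step 2} (near the boundary). Let $z\ge1/2$ and $\la=2^j$. By \ef{bern},
$$\la|\pl^i\Delta_j\zeta|+|\pl^i\Delta_j\zeta_\tau|\les\ea e_j\la^{2i-1}(1+\la\sqrt x)^{-\al-i-\frac12}.$$
So the $j$-th piece contributes $O(\ea e_j)$ to $|w|$, and $O(\ea e_j\la(1+\la\sqrt x)^{-\al-3/2})$ to $|w_\tau|+\sqrt x|w_z|$. For the third estimate it remains to consider $x^{3/2}\pl^3\Delta_j\zeta$. If $\la\sqrt x\le2$ on $I$, it is $O(\ea e_j\la)$ by the last display. Otherwise,
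$$\frac1{|I|}\int_Ix^3|\pl^3\Delta_j\zeta|^2\les|I|^{-\al-1}\|\pl^3\Delta_j\zeta\|_3^2\les\Big(\ea e_j\la\big(\la\sqrt{|I|}\big)^{-\al-1}\Big)^2 .$$
Summation over $j$ gives \ef{pt}. $\Box$

\vskip0.2cm
From now on $\ea_0$ is so small that \ef{apb} implies $|w|\le1/4$.

\subsection{Estimates of the nonlinear terms}
Let $\Gamma(w):=2(\ga-1)P^{2-2\ga}Q^{-\ga-1}$. Then $N(\zeta)=\Phi(w)+(1-z)\Psi(w)\cdot w_z$, where
$$\Phi=P-P^{2-2\ga}Q^{-\ga},\qquad\Psi\cdot w_z=-\tfrac12\Gamma\,(Q_z+2QP^{-1}P_z),\qquad\Phi_Q=\tfrac12(\al+1)\Gamma .$$
We denote by $\cP_n$ any finite sum of terms $g(w)\,\pl^{i_1}w\cdots\pl^{i_p}w$, where $g$ is smooth for $P,Q>0$, each factor stands for one of its components, $p\ge2$, every $i_\nu\ge1$, and $\sum i_\nu=n$. Thus $\cP_1=0$. For $k\ge1$, the Leibniz rule gives
$$\pl^kN=(\Phi'(w)-k\Psi(w))\cdot\pl^kw+(1-z)\Psi(w)\cdot\pl^{k+1}w+\cP_k+(1-z)\cP_{k+1}.$$
Put $W=\pl^k\zeta$. By \ef{wz} and $Q/P=1+2z\zeta_z/P$, the first two terms add up to
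$$-\Gamma\cJ_kW+\Lambda_k(w)W-2\Gamma P^{-1}\sa\zeta_zW_z,\qquad\Lambda_k:=\Phi_P+\Gamma\big[(\al+k+1)(k+\tfrac12)+kQ/P\big].$$
The last of these three terms has the form $(1-z)\cP_{k+1}$, because $2zW_z=\pl^kQ-(2k+1)\pl^kP$. Furthermore $\Lambda_k(0)=\ka+\nu_k$, where $\nu_k:=2(\ga-1)k(k+\al+5/2)$. Therefore
\be\label{struct}\begin{split}
&\pl^kN(\zeta)=-\Gamma(w)\cJ_k\pl^k\zeta+(\ka+\nu_k)\pl^k\zeta+\fR_k(\zeta),\\
&\fR_k(\zeta)=(\Lambda_k(w)-\Lambda_k(0))\pl^k\zeta+\cP_k+(1-z)\cP_{k+1}.
\end{split}\ee
The same computation with $k=0$ shows that the linearization of $N$ at $0$ is $L=\ka-2(\ga-1)\cJ_0$. We measure the remainders by
$$\cG_k(\zeta):=\sum_{i=1}^k\int m\big(\mu_{i+1}|\pl^{i+1}\zeta|^2+\mu_{i-1}|\pl^i\zeta|^2\big).$$
It follows from \ef{wz} that
\be\label{wG}
\sum_{i=1}^k\int m\mu_{k-1}(1-z)^2|\pl^iw|^2+\sum_{i=1}^{k-1}\int m\mu_{k-1}|\pl^iw|^2\les\cG_k(\zeta).
\ee

\subsubsection{Higher derivatives}
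\begin{lem}\label{lemtame}
Let $m$ be given by \ef{m}, or let $m\equiv1$. If $\zeta$ is smooth, $|w|\le1/2$, and $|w|+\sqrt\sa|w_z|\le\ea m$ for some $\ea>0$, then
$$\|m^{-1/2}\fR_k(\zeta)\|_k^2\les\ea^2\cG_k(\zeta),\qquad k\ge1.$$
\end{lem}
{\bf Proof}. The first term of $\fR_k$ is $O(\ea m|\pl^k\zeta|)$ and obeys the bound. For the other terms we use a one-sided version of the pointwise interpolation inequalities in \cite{MSh}. Set
$$\fM g(z):=\sup_{0<h\le1/4}\frac1h\int_0^h|g(z\pm\xi)|\,d\xi,$$
with the sign $+$ for $z\le1/2$ and $-$ for $z>1/2$.

{\bf Step 1}. Let $n\ge1$ and $Y:=\fM\pl w+\fM\pl^nw$. We claim that
\be\label{prod}
|\cP_{n+1}|\les(\fM\pl w)\,Y\les\ea m\sa^{-1/2}\,Y .
\ee
The second inequality holds because $m\sa^{-1/2}$ decreases, up to a constant factor, in the direction of averaging. The first is obvious for $n=1$, so let $n\ge2$. Rescaling the embedding $W^{n,1}(0,1)\subset C^{n-1}[0,1]$ gives $|\pl^ig|\les h^{-i}\fM g+h^{n-i}\fM\pl^ng$ for $i<n$ and $h\le1/4$. For $i=n$ this is trivial. Optimizing in $h$, we get
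$$|\pl^ig|\les(\fM g)^{1-\frac in}(\fM g+\fM\pl^ng)^{\frac in},\qquad0\le i\le n.$$
Apply this to $g=\pl w$, with $n-1$ in place of $n$. Apply it also to $g=w-w(z)$, for which $\fM g(z)\le\min\{1,\fM\pl w(z)\}$. For $1\le i\le n$ we obtain
$$|\pl^iw|\les(\fM\pl w)^{\frac{n-i}{n-1}}Y^{\frac{i-1}{n-1}}\qquad{\rm and}\qquad|\pl^iw|\les Y^{\frac in}.$$
Consider a product of $p\ge2$ factors with $\sum i_\nu=n+1$, and let $\theta=(n-1)/(pn-n-1)\in(0,1]$. Estimate each factor by the first bound to the power $\theta$ times the second to the power $1-\theta$. The total exponents of $\fM\pl w$ and $Y$ are
$$\theta\,\frac{pn-n-1}{n-1}=1\qquad{\rm and}\qquad\theta\,\frac{n+1-p}{n-1}+(1-\theta)\frac{n+1}n=1 .$$
This proves \ef{prod}.

{\bf Step 2}. The Hardy--Littlewood theorem gives $\int_{z_0}^{1/2}(\fM g)^2\les\int_{z_0}^{3/4}g^2$ for every $z_0\in(0,1/2)$. By the layer cake formula, the inequality remains true after inserting a nondecreasing weight. The same applies at the other endpoint. Since $x^{3/4}m$ is nondecreasing in $x$, it follows that $\int\varpi(\fM g)^2\les\int\varpi g^2$ for the weights
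$$\varpi=m\mu_{k-1}(1-z)^2\quad(k\ge1)\qquad{\rm and}\qquad\varpi=m\mu_{k-1}\quad(k\ge2).$$
By \ef{prod}, $\|m^{-1/2}(1-z)\cP_{k+1}\|_k^2$ is bounded by $C\ea^2\int\varpi Y^2$ with the first weight and $n=k$. Likewise $\|m^{-1/2}\cP_k\|_k^2$ is bounded by $C\ea^2\int\varpi Y^2$ with the second weight and $n=k-1$. The lemma now follows from \ef{wG}. $\Box$

\subsubsection{Differences}
\begin{lem}\label{lemdiff}
Let $\zeta$ and $\tilde\zeta$ satisfy the hypothesis of Lemma \ref{lempt} with the same $(e_j)$, and let $\hat\zeta=\zeta-\tilde\zeta$. Then
$$\pl N(\zeta)-\pl N(\tilde\zeta)=-\Gamma(w)\cJ_1\hat\zeta_z+(\ka+\nu_1)\hat\zeta_z+\hat\fR,$$
and
\be\label{diff}
\|m^{-1/2}\hat\fR\|_1^2\les\ea^2\big(\cG_1(\hat\zeta)+\|\hat\zeta\|_{\cH^1}^2\big),\qquad
\big|\langle N(\zeta)-N(\tilde\zeta)-\ka\hat\zeta\rangle\big|\les\ea\|\hat\zeta\|_{\cH^2}.
\ee
\end{lem}
{\bf Proof}. Let $\hat w=w-\tilde w$. By \ef{struct},
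$$\hat\fR=-(\Gamma(w)-\Gamma(\tilde w))\cJ_1\tilde\zeta_z+\fR_1(\zeta)-\fR_1(\tilde\zeta).$$
From \ef{wz} we see that $|\cJ_1\tilde\zeta_z|\les(1-z)|\tilde w_{zz}|+|\tilde w_z|$. Hence
$$|\hat\fR|\les\ea m|\hat\zeta_z|+\ea m\sa^{-\frac12}(1-z)|\hat w_z|+H|\hat w|,\quad H:=(1-z)\big(|\tilde w_{zz}|+|\tilde w_z|^2\big)+|\tilde w_z| .$$
The first two terms contribute $O(\ea^2\cG_1(\hat\zeta))$, by \ef{wG}. By \ef{pt} and \ef{mprop}, the average of $H^2$ over a dyadic interval $I$ is $O(\ea^2m^2(1-z)^2\sa^{-3})$, where the weights may be evaluated at any point of $I$. Since $|I|\sim\sa$, \ef{sup} gives
$$\int_I\mu_1m^{-1}H^2|\hat w|^2\les\ea^2\int_Im\mu_0\big(z^{-2}|\hat w|^2+(1-z)^2|\hat w_z|^2\big).$$
We sum over $I$ and use $z^{-2}|\hat w|^2\les z^{-2}\hat\zeta^2+\hat\zeta_z^2$. The only term not directly bounded by $\cG_1(\hat\zeta)$ is
$$\int m\mu_0z^{-2}\hat\zeta^2\les\int_0^{1/2}z^{-\frac34}\hat\zeta^2dz+\|\hat\zeta\|_{-1}^2\les\int_0^{1/2}z^{\frac54}\hat\zeta_z^2dz+\|\hat\zeta\|_{-1}^2\les\cG_1(\hat\zeta)+\|\hat\zeta\|_{\cH^1}^2,$$
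where \ef{hardy} was used. This proves the first estimate.

For the second, note that $\langle L\hat\zeta\rangle=\ka\langle\hat\zeta\rangle$ and
$$|N(\zeta)-N(\tilde\zeta)-L\hat\zeta|\les\big(|w|+|\tilde w|+(1-z)|\tilde w_z|\big)\big(|\hat w|+(1-z)|\hat w_z|\big).$$
Since $\|w\|_0+\|(1-z)w_z\|_0\les\|\zeta\|_{\cH^2}$, the Cauchy--Schwarz inequality finishes the proof. $\Box$

\subsection{Weighted energy estimates}
\subsubsection{Linear energy and Morawetz estimates}
For $k\ge1$ consider
\be\label{lin}
W_{\tau\tau}+bW_\tau-\Gamma\cJ_kW+\nu_kW=F,\qquad\Gamma\sim1,\quad|\Gamma_\tau|+\sqrt\sa|\Gamma_z|\le\ea m,
\ee
where $m$ is independent of time and $\ea$ may depend on time. Set
\begin{align*}
&E_k:=\tfrac12\int\big(\mu_kW_\tau^2+\Gamma\mu_{k+1}W_z^2+\nu_k\mu_kW^2\big),\\
&D_k:=\int m\big(\mu_kW_\tau^2+\mu_{k+1}W_z^2+\mu_{k-1}W^2\big).
\end{align*}

\begin{lem}\label{lemlin}
Let $m$ be given by \ef{m}, and let $W$ be a solution of \ef{lin} which is smooth in $z\in[0,1]$. Then
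\be\label{en}
\frac{dE_k}{d\tau}+b\|W_\tau\|_k^2\les\ea D_k+\|m^{-1/2}F\|_kD_k^{1/2}.
\ee
If $\ea$ is small, there is a functional $\cM_k$ with $|\cM_k|\les E_k$ such that
\be\label{mor}
\frac{d\cM_k}{d\tau}+C^{-1}D_k\les E_k+|b|\,\|W_\tau\|_kE_k^{1/2}+\|m^{-1/2}F\|_k^2 .
\ee
\end{lem}
{\bf Proof}. Multiplying \ef{lin} by $\mu_kW_\tau$ gives
\be\label{enid}
\frac{dE_k}{d\tau}+b\|W_\tau\|_k^2=\int\mu_kFW_\tau+\int\mu_{k+1}\big(\tfrac12\Gamma_\tau W_z^2-\Gamma_zW_zW_\tau\big),
\ee
and \ef{en} follows.

To prove \ef{mor}, put $z=\sin^2(y/2)$, $0<y<\pi$, so that $\pl_y=\sqrt\sa\,\pl_z$. Let
$$U:=hW,\qquad h:=(\mu_k\sqrt\sa)^{1/2}=\sin^{n_0}(y/2)\cos^{n_1}(y/2),\qquad n_0=k+2,\quad n_1=\al+k+\tfrac12 .$$
Then $\cJ_kW=h^{-2}(h^2W_y)_y$, and $h_{yy}/h=\mathcal V-(n_0+n_1)^2/4$ with
$$\mathcal V:=\frac{n_0(n_0-1)}{4z}+\frac{n_1(n_1-1)}{4(1-z)}\sim\frac1\sa .$$
Here we used $n_0,n_1>1$, which holds for all $\ga>1$ because $k\ge1$. Equation \ef{lin} becomes
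\be\label{Ueq}
U_{\tau\tau}+bU_\tau-\Gamma(U_{yy}-\mathcal VU)=hF+O(1)U .
\ee
Let $e:=U_\tau^2+U_y^2+U^2/\sa$. Since $U_y=h(\sqrt\sa W_z+O(\sa^{-1/2})W)$, we have $\int_0^\pi me\,dy\sim D_k$. By \ef{hardy} we also have $\int_0^\pi e\,dy\les E_k$.

Define $g(y)=\int_0^ym\,dy'$ on $[0,\pi/4]$ and $g(y)=-\int_y^\pi m\,dy'$ on $[3\pi/4,\pi]$, and interpolate linearly in between. We claim that
\be\label{g}
|g|\les1,\qquad g_y\ge m-C,\qquad-(g\mathcal V)_y\ge(C^{-1}m-C)/\sa .
\ee
The first two bounds follow from \ef{mprop}, and so does the third on the middle interval. On $(0,\pi/4]$ we have $\mathcal V=c_1y^{-2}+O(1)$ and $\mathcal V_y=-2c_1y^{-3}+O(1)$ with $c_1>0$. Also $g\ge ym$, since $m$ is nonincreasing there. Hence
$$-(g\mathcal V)_y\ge c_1y^{-2}(2g/y-m)-Cm\ge c_1y^{-2}m-C/\sa .$$
The argument near $y=\pi$ is the same.

Multiply \ef{Ueq} by $gU_y$ and set $\cM_k=\int_0^\pi gU_\tau U_y\,dy$. There are no boundary terms, because $n_0,n_1>1$. We find
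$$\frac{d\cM_k}{d\tau}+\frac12\int_0^\pi\big[g_yU_\tau^2+(\Gamma g)_yU_y^2-(\Gamma g\mathcal V)_yU^2\big]dy=\int_0^\pi g\,\big(hF+O(1)U-bU_\tau\big)U_y\,dy .$$
By \ef{g} and $|\Gamma_y|\le\ea m$, the integral on the left is at least $(C^{-1}-C\ea)D_k-CE_k$. The right-hand side is at most $C(\|m^{-1/2}F\|_kD_k^{1/2}+E_k+|b|\|W_\tau\|_kE_k^{1/2})$. This proves \ef{mor}. $\Box$

\subsubsection{Nonlinear estimates}
\begin{prop}\label{prop}
Let $\ea_0$ be small, and let $\zeta$, $\tilde\zeta$ be solutions on $[0,T]$ which both satisfy \ef{apb}. Then, for $0\le t\le T$ and with constants independent of $T$,
\begin{align}
&\|\bz(t)-\tilde\bz(t)\|_{\cX^1}\les\|\bz(0)-\tilde\bz(0)\|_{\cX^1},\label{low}\\
&\|\bz(t)\|_{\cX^l}\les\|\bz(0)\|_{\cX^l}\qquad\text{if $\zeta$ is smooth}.\label{high}
\end{align}
\end{prop}
{\bf Proof}. Define $m$ by \ef{m} with
$$e_j:=\ea_0^{-1}\sup_{[0,T]}\|\Delta_j\bz\|_{\cX^{s_*}_1}+\ea_0^{-1}\sup_{[0,T]}\|\Delta_j\tilde\bz\|_{\cX^{s_*}_1}.$$
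Then \ef{pt} holds for both solutions on $[0,T]$, with $\ea=\ea_0\vp$. For \ef{high} let $V=\zeta/\vp$ and $n=l$. For \ef{low} let $V=(\zeta-\tilde\zeta)/\vp$ and $n=1$. By \ef{Veq}, \ef{struct} and Lemma \ref{lemdiff}, the function $W=\pl^kV$, $1\le k\le n$, solves \ef{lin} with $\Gamma=\Gamma(w)$ and $C\ea_0\vp$ in place of $\ea$. The source is $F_k=-\fR_k(\zeta)/\vp$ in the first case and $F_1=-\hat\fR/\vp$ in the second.

Lemma \ref{lemlin} applies in the second case even if the solutions are not smooth. Indeed, \ef{struct}, \ef{hardy}, \ef{center} and $|w_z|\les1/\sa$ show that $N(\zeta)$ and $N(\tilde\zeta)$ are bounded in $\cH^1$. So $(V,V_\tau,V_{\tau\tau})$ is bounded in $\cH^3\times\cH^2\times\cH^1$ on $[0,T]$. By \ef{hardy} and \ef{mprop}, this norm controls $D_1^{1/2}$ and the $\|\cdot\|_1$ norm of each term on the left of \ef{lin}. We may therefore apply the lemma to $\pl S_jV$, keeping $\Gamma$ fixed, and let $j\to\infty$. The inequalities then hold in the sense of distributions in $\tau$.

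Let $E$, $D$, $\cM$ and $K$ be the sums over $1\le k\le n$ of $E_k$, $D_k$, $\cM_k$ and $\|\pl^kV_\tau\|_k^2$. Let $Y=|\langle V\rangle|+|\langle V_\tau\rangle|$ and $Z=Y^2+E$. The Poincar\'e inequality gives $Z\sim\|(V,V_\tau)\|_{\cX^n}^2$. Since $\cG_n(V)\le D$, Lemmas \ref{lemtame} and \ref{lemdiff} give
$$\sum_{k=1}^n\|m^{-1/2}F_k\|_k^2\les\ea_0^2\vp^2(D+Z).$$
Thus Lemma \ref{lemlin} yields, for small $\ea_0$,
\be\label{two}
E_\tau+bK\les\ea_0\vp D+\Xi Z,\qquad(\vp\cM)_\tau+C^{-1}\vp D\les\Xi Z+\vp|b|K^{1/2}Z^{1/2}.
\ee
Next we average \ef{Veq} and use \ef{diff}, with $\tilde\zeta=0$ in the first case. This gives $|\langle V\rangle_{\tau\tau}+b\langle V\rangle_\tau|\les\vp Z^{1/2}$. Hence $Y_\tau\le(1-b)|\langle V_\tau\rangle|+C\vp Z^{1/2}$ almost everywhere, and $(Y^2)_\tau\les\Xi Z$.

Fix $\theta>0$ so small that $\tilde Z:=Z+\theta\vp\cM\sim Z$. Then take $\ea_0$ so small that the term $\ea_0\vp D$ in \ef{two} is absorbed by $\theta C^{-1}\vp D$. Since
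$$C\theta\vp|b|K^{1/2}Z^{1/2}\le|b|K+C'\vp^2|b|Z\qquad{\rm and}\qquad(|b|-b)K\les\Xi Z,$$
we arrive at $\tilde Z_\tau\les\Xi\tilde Z$. Gronwall's inequality and \ef{Xi} give \ef{low} and \ef{high}. $\Box$

\subsection{Verification of the a priori assumption}
We need local solutions only for smooth data. The following lemma is proved in the Appendix.

\begin{lem}\label{lemloc}
Smooth data at a time $t_0$ with $|w|\le1/4$ generate a smooth solution on $[t_0,t_0+t_*]$, where $t_*>0$ depends only on $\ga$ and on upper bounds for $t_0$ and for the $\cX^l$ norm of the data.
\end{lem}

{\bf Step 1} (polynomial data). Let $\cE(0)\le\bar\delta$ and
$$c_j:=\|\Delta_j(\zeta_0,\zeta_1)\|_{\cX^{s_*}_1},\qquad\tilde c_j:=\sum_{i\le j}2^{(i-j)(l-s_*)}c_i,\qquad\text{so that}\quad\sum_j\tilde c_j\les\cE(0).$$
We show by induction that the data $S_n(\zeta_0,\zeta_1)$ generate a global smooth solution $\zeta^{(n)}$ satisfying \ef{apb} for all $T$. We start with $\zeta^{(-1)}=0$. Assume the claim for all indices below $n$, and let $\zeta^{(n)}$ be a smooth solution on $[0,T]$ which satisfies \ef{apb}. For $0\le j\le n$, apply \ef{low} to the pair $\zeta^{(j)},\zeta^{(j-1)}$, and \ef{high} to each of the two. This gives
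$$\sup_{[0,T]}\|\bz^{(j)}-\bz^{(j-1)}\|_{\cX^k}\les2^{j(k-s_*)}\tilde c_j,\qquad k=1,\ l.$$
Use $k=1$ for $i\le j$ and $k=l$ for $i>j$. Since $s_*-1>1$ and $l-s_*>1$, we obtain
\be\label{env}
\sup_{[0,T]}\big\|\Delta_i(\bz^{(j)}-\bz^{(j-1)})\big\|_{\cX^{s_*}_1}\les2^{-|i-j|}\tilde c_j .
\ee
Summing over $i\ge0$ and $j\le n$ shows that the norm $\cE(T)$ of $\zeta^{(n)}$ is at most $C_0\cE(0)$, with $C_0\ge1$ independent of $n$ and $T$. Take $\bar\delta=\ea_0/(2C_0)$. Then \ef{apb} holds with $\ea_0/2$, so by continuity it persists as long as $\zeta^{(n)}$ is smooth. Consequently $|w|\le1/4$ and \ef{high} persist, and Lemma \ref{lemloc} extends $\zeta^{(n)}$ to all times. This completes the induction.

{\bf Step 2} (existence and continuous dependence). Now \ef{env} holds with $T=\infty$, so $(\zeta^{(n)})$ is a Cauchy sequence in the norm $\cE(\infty)$. Its limit $\zeta$ satisfies \ef{main}. By Lemma \ref{lempt}, $w^{(n)}$ converges uniformly and $w^{(n)}_z$ converges locally uniformly in $(0,1)$. Hence $\zeta$ solves \ef{pert}.

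The distance from $\zeta$ to $\zeta^{(n)}$ is $O(\sum_{j>n}\tilde c_j)$, which tends to zero uniformly on compact sets of data. For fixed $n$, the solution $\zeta^{(n)}$ depends continuously on the data, by interpolation between \ef{low} and \ef{high}. So $\zeta$ does too.

{\bf Step 3} (uniqueness and smoothness). By \ef{low}, any other solution with the same data coincides with $\zeta$ as long as it satisfies \ef{apb}. Its norm is then at most $\ea_0/2$, so by continuity it always satisfies \ef{apb}. This proves uniqueness. If the data are smooth, the smooth local solution of Lemma \ref{lemloc} coincides with $\zeta$. It therefore obeys \ef{high} and extends smoothly to all times. The proof of Theorem \ref{thm1} is complete. $\Box$

\section{Proof of Theorem \ref{thm2}}
Differentiating \ef{ode} gives $a''=-(\ka-1)\ka^{-1}a^{-\ka}a'-a'''$. Therefore, by \ef{ode} and \ef{decay},
$$(a^\ka)'=1-\ka a^{\ka-1}a''=1+(\ka-1)a'/a+O((1+t)^{-2}).$$
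It follows that $a^\ka=1+t+(\ka-1)\ka^{-1}\ln(1+t)+O(1)$, that is,
\be\label{aexp}
a=(1+t)^{1/\ka}\big[1+\Theta(t)+O((1+t)^{-1})\big].
\ee
We have $R=a\bar R(0)P|_{z=1}$ and $\rho(\eta,t)=\bar\rho(\bar\eta,t)(1+t)^{3/\ka}a^{-3}J^{-1}$. By \ef{pt}, $|w|\les(1+t)^{-1}$. This proves \ef{t21} and \ef{t22}.

Next, $(\sqrt z\,\zeta_\tau)_z=Q_\tau/(2\sqrt z)$, so \ef{pt} and \ef{mprop} give $\sqrt z|\zeta_t|\les\omega\vp\les(1+t)^{-3/2}$. Moreover,
$$u(\eta,t)-\bar u(\bar\eta,t)=r\big(a'-\ka^{-1}(1+t)^{\frac1\ka-1}\big)+r(a'\zeta+a\zeta_t).$$
The first term is $O((1+t)^{1/\ka-2}\ln(2+t))$ by \ef{ode}, \ef{decay} and \ef{aexp}. This proves \ef{t23}. Finally,
$$(\rho^{\ga-1})_\eta=-2Br\,a^{1-\ka}Q^{-1}\big[J^{1-\ga}-(1-z)(J^{1-\ga})_z\big].$$
If $\eta\ge R/2$, then $z\gtrsim1$, and hence $(1-z)|w_z|\les\ea_0$ by \ef{pt} and \ef{mprop}. For small $\ea_0$ this gives \ef{t24}. $\Box$

\section{Proof of Theorem \ref{thm3}}
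In both parts we assume that a smooth solution exists, and show that two characteristics of the same family meet inside the gas. This contradicts uniqueness for the characteristic equation.

\subsection{The endpoint spaces}
Take $\chi\in C^\infty[0,\infty)$ with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and let $\tilde\chi(x)=\int_x^\infty\chi$. Put $C_1=1+1/(2\al)$ and $\iota=1/(400C_1)$. Let $\psi$ be smooth and supported in $[\frac12-\iota,\frac12+\iota]$, with $0\le\psi\le1=\psi(\frac12)$. For a large number $\Lambda$ and a large integer $n$, set
$$\zeta_0=\frac\Lambda n\sum_{j=n+1}^{2n}4^{-j}\tilde\chi(4^j(1-z)),\qquad\zeta_1=\delta'4^{-n}\psi(\xi),\qquad\xi:=16^n(1-z).$$
These data are smooth, with $P,Q\ge1$. By \ef{bump}, their norm in $\cX^{s_*}_q$ is at most $C(\Lambda n^{1/q-1}+\delta')$. We fix $\delta'>0$ with $C\delta'\le\delta/2$, then choose $\Lambda$, and finally let $n\to\infty$. The symbol $o(1)$ refers to this limit. The norm is at most $\delta$ for large $n$, because $q>1$.

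Consider the layer $1/4\le\xi\le3/4$ at $t=0$. There $\pl\zeta_0=\Lambda$, so $P=1+o(1)$ and $Q=1+2\Lambda+o(1)$. Let
$$d:=(\Lambda+\tfrac12)16^{-n}\bar R(0),\qquad v_0:=\delta'4^{-n}\bar R(0),\qquad u_*:=R(0)/\ka .$$
Since $u_0=\eta/\ka+r\zeta_1$ and $d=o(v_0)$, we have in the layer
$$\pl_\xi\eta=-d(1+o(1)),\qquad u_0=u_*+v_0(\psi+o(1)),\qquad c^2\le\ga A\,16^{-n}\Lambda^{1-\ga}.$$
Choose $\Lambda$, independently of $n$, so that $2\al c\le\iota v_0/4$ there.

The Riemann invariants $Z_\pm=u-u_*e^{-t}\pm2\al c$ satisfy, in Eulerian coordinates,
\be\label{riem}
\big(\pl_t+(u\pm c)\pl_\eta\big)Z_\pm=-\tfrac12(Z_++Z_-)\mp2cu/\eta .
\ee
Initially $|Z_\pm-v_0\psi|\le\iota v_0/2$ in the layer. Let $t_n=8\iota d/v_0=o(1)$. Let $\Sigma$ be the region with $t\le t_n$ between the $+$ characteristic from the inner end of the layer and the $-$ characteristic from its outer end. Both backward characteristics from a point of $\Sigma$ stay in $\Sigma$ and reach $t=0$. As long as $|Z_\pm|\le2v_0$ in $\Sigma$, we have $u=O(1)$ and $\eta\sim1$ there, so the right-hand side of \ef{riem} is $O(v_0)$. By continuity, $Z_\pm$ changes by $o(v_0)$ along each $\pm$ characteristic in $\Sigma$. In particular,
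$$-\iota v_0\le Z_-\le Z_+\le2v_0\quad{\rm in}\ \ \Sigma .$$

In the frame moving with velocity $u_*e^{-t}$, the characteristic speeds are
$$\tfrac12(Z_++Z_-)\pm\tfrac1{4\al}(Z_+-Z_-),$$
and they are bounded by $C_1\max|Z_\pm|$. So a characteristic in $\Sigma$ moves by at most $2C_1v_0t_n=d/25$ in this frame. The $+$ characteristics from $\xi=\frac12$ and $\xi=\frac12-\iota$ therefore stay in $\Sigma$ up to the time $t_n$. On the first, $Z_+\ge(1-\iota)v_0$, so its speed is at least $(\frac12-\iota)v_0$. On the second, $|Z_\pm|\le\iota v_0$, so its speed is at most $C_1\iota v_0$. The second starts less than $2\iota d$ ahead of the first, and the speeds differ by at least $v_0/4$. They meet before the time $t_n$, which is less than $\delta$ for large $n$. This proves (i). $\Box$

\subsection{Focusing of an interior pulse}
{\bf Step 1} (characteristic form). Here we put $z=\cos^2(y/2)$, so that $y$ is the acoustic distance to the boundary, and we consider $0<y\le2$. Let
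$$S:=J^{\frac{1-\ga}2},\qquad U:=\frac{\cot(y/2)}{\sqrt{2\al}}\,\zeta_\tau,\qquad\la_0:=\sqrt{2/\al},\qquad\la:=\sqrt\Gamma=\la_0S/Q .$$
Note that $Q=S^{-2\al}P^{-2}$ and $Q_\tau=\zeta_\tau-2\cot(y/2)\zeta_{\tau y}$. Where $S-1$ and $\zeta$ are small, differentiation of $S$ and equation \ef{zt} give
$$S_\tau-\la U_y=\frac{\la U}{\sin y}+O(|U|),\qquad U_\tau-\la S_y=\frac{\cot(y/2)}{\sqrt{2\al}}\big(S^{2\al+2}P^2-P\big)-b_0U .$$
Let $X=S-1+U$, $Y=S-1-U$ and $p=\al+3/2$. For bounded $\tau$ and small $X,Y,\zeta$, we obtain
\be\label{XY}\begin{split}
&(\pl_\tau-\la\pl_y)X=\la_0p\,X/y+O\big(|X|+(X^2+|Y|+|\zeta|)/y\big),\\
&(\pl_\tau+\la\pl_y)Y=O\big((|X|+|Y|+|\zeta|)/y\big),\qquad\zeta_\tau=O(|X|+|Y|),\\
&\la=\la_0+\la_0(\al+\tfrac12)X+O(X^2+|Y|+|\zeta|).
\end{split}\ee

{\bf Step 2} (the data). Since $1\le s-1/2<p$, we can choose $\vartheta$ and then $\theta$ with
$$s-\tfrac12<\vartheta<p,\qquad\frac{\vartheta-1}{p-1}<\theta<\frac\vartheta p .$$
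Let $\varepsilon=\ell^\vartheta$ and $\varrho_*=\ell^\theta$. As $\ell\to0$,
\be\label{scales}
\ell/\varrho_*\to0,\qquad\varepsilon\varrho_*^{-p}\to0,\qquad\varepsilon\varrho_*^{1-p}/\ell\to\infty .
\ee
Take $\psi\in C_c^\infty(0,2)$ with $0\le\psi\le1=\psi(1)$. Prescribe $\zeta=0$ and $U=\varepsilon\psi((y-\pi/2)/\ell)$ at $\tau=0$, so that $X=-Y=\varepsilon\psi$ initially. Then $\zeta_1$ is supported near $z=1/2$, and its norms in $H^s$ and $C^{s-1/2}$ are $O(\ell^{\vartheta+1/2-s})=o(1)$. Define $T_0$ by $\tau(T_0)=\pi/(2\la_0)$, and suppose that there is a smooth solution on $[0,T_0]$.

The solution vanishes between the boundary and the incoming characteristic from $y=\pi/2$. Indeed, by \ef{struct}, $W=\zeta_z$ satisfies $|W_{\tau\tau}-\Gamma\cJ_1W|\le C(|W|+|W_\tau|+\sa|W_z|)$, with $C$ depending on the solution. In the energy identity on this region, with the multiplier $\mu_1W_\tau$, there is no flux at $z=1$, and the flux through the characteristic has the favorable sign. So $W=0$ there, and \ef{zt} reduces to an ordinary differential equation with zero data. In particular, this characteristic is the line $y=\varrho(\tau):=\pi/2-\la_0\tau$.

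{\bf Step 3} (amplification). Let $y_1(\tau)>\varrho(\tau)$ be the incoming characteristic from $\pi/2+\ell$, and let
$$\Sigma:=\{(y,\tau):\ \varrho(\tau)\le y\le y_1(\tau),\ \ \varrho(\tau)\ge\varrho_*\}.$$
For a large constant $C_2$ we make the bootstrap assumption
\be\label{boot}
y_1-\varrho\le2\ell,\qquad|X|+|Y|+|\zeta|\le C_2\varepsilon\varrho^{-p}\quad{\rm in}\ \ \Sigma .
\ee
By \ef{scales}, the quantities $X,Y,\zeta$ are then $o(1)$, and $y/\varrho=1+o(1)$. From a point of $\Sigma$, follow backward the outgoing characteristic, or the line $y={\rm const}$. It stays in $\Sigma$ until it reaches $y=\varrho$ or $\tau=0$, which takes a time at most $2\ell/\la_0$. Thus \ef{XY} gives
\be\label{Yb}
|Y|+|\zeta|\le\varepsilon\mathbf 1_{\{\tau\le2\ell/\la_0\}}+CC_2\,\varepsilon\ell\varrho^{-p-1}.
\ee
The incoming characteristics in $\Sigma$ all start at $\tau=0$, and along them
$$\frac d{d\tau}(\varrho^pX)=O\big(1+\ell\varrho^{-2}+C_2\varepsilon\varrho^{-p-1}\big)\varrho^pX+O\big(\varrho^{p-1}(|Y|+|\zeta|)\big).$$
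By \ef{scales}, the time integral of the first coefficient is at most $C+o(1)$. By \ef{Yb}, the integral of the last term is $o(\varepsilon)$. So there is a constant $C_3$, independent of $C_2$, such that for small $\ell$
$$|X|\le C_3\varepsilon\varrho^{-p}\ \ {\rm in}\ \ \Sigma,\qquad X\ge C_3^{-1}\varepsilon\varrho^{-p}\ \ {\rm on}\ \ y=y_1(\tau).$$
Since $(y_1-\varrho)_\tau=\la_0-\la$, the last line of \ef{XY} and \ef{Yb} now give
\be\label{gap}
y_1(\tau)-\varrho(\tau)\le\ell+C\varepsilon\ell-C^{-1}\varepsilon\int_0^\tau\varrho^{-p}\,d\tau' .
\ee
If $C_2$ is large and then $\ell$ is small, these bounds improve \ef{boot} strictly. Hence they hold up to the time when $\varrho=\varrho_*$. At that time the integral in \ef{gap} is comparable to $\varrho_*^{1-p}$, so $y_1<\varrho$ by \ef{scales}. This contradiction proves (ii). $\Box$

\section{Appendix}
{\bf Proof of \ef{bern}}. By \ef{sob}, $\|\pl^ig\|_i\les\la^i\|g\|_0$ for every $i$. Let $x_0=\la^{-2}/4$. For $x\ge x_0$, apply \ef{sup} to $\pl^ig$ on the interval of length $\sqrt x/(4\la)\le x/2$ that starts at $z$ and points away from the nearest endpoint. This gives
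$$|\pl^ig(z)|^2\les\la^{2i+1}x^{-\theta-i-\frac12}\|g\|_0^2,$$
which is \ef{bern}. For $x<x_0$, use Taylor's formula at $x_0$, with a remainder of order $n>\theta+i+1$. By the case just proved, the Taylor polynomial of $\pl^ig$ is $O(\la^{2i+\theta+1}\|g\|_0)$. The remainder is bounded by
$$\int_0^{x_0}x^{n-1}|\pl^{i+n}g|\,dx\les\Big(\int_0^{x_0}x^{n-2-\theta-i}dx\Big)^{1/2}\|\pl^{i+n}g\|_{i+n}\les\la^{2i+\theta+1}\|g\|_0 .\qquad\Box$$

\vskip0.3cm
\noindent{\bf Proof of Lemma \ref{lemloc}}. Since $l>\al+3$, summing \ef{bern} over the dyadic pieces gives
\be\label{lip}
|w|+|w_\tau|+\sqrt\sa|w_z|\les\|(\zeta,\zeta_\tau)\|_{\cX^l}.
\ee
It also shows that $\bigcap_k\cH^k=C^\infty[0,1]$. In \ef{zt}, replace $N$ by $S_nN$, and replace the data by their projections. This is a system of ordinary differential equations for a polynomial $\zeta$, and initially $|w|\le1/3$ if $n$ is large. The orthogonality of the functions $\pl^kp_i$ gives
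$$\int\mu_k\,\pl^k(S_nN(\zeta))\,\pl^k\zeta_\tau=\int\mu_k\,\pl^kN(\zeta)\,\pl^k\zeta_\tau .$$
Hence \ef{enid} holds for $W=\pl^k\zeta$, with $b_0$ in place of $b$ and $F=-\ka W-\fR_k(\zeta)$.

As long as $|w|\le1/2$, we have
$$Z_k:=\langle\zeta\rangle^2+\langle\zeta_\tau\rangle^2+\sum_{i=1}^kE_i\sim\|(\zeta,\zeta_\tau)\|_{\cX^k}^2,\qquad|\langle N(\zeta)\rangle|\les\|\zeta\|_{\cH^2}.$$
We use \ef{lip} and Lemma \ref{lemtame} with $m\equiv1$, in which case $\cG_k(\zeta)\les Z_k$ by \ef{hardy}. On bounded time intervals this gives
$$\frac{dZ_k}{d\tau}\le C(k)\big(1+Z_l^{1/2}\big)Z_k,\qquad k\ge1 .$$
The case $k=l$, together with the bound for $w_\tau$ in \ef{lip}, yields a time interval on which $Z_l$ stays bounded and $|w|\le1/2$. Its length is independent of $n$ and depends only on the quantities listed in the lemma. On this interval every $Z_k$ is bounded uniformly in $n$, by Gronwall's inequality. The equation then bounds the time derivatives, and a subsequence converges to a smooth solution of \ef{zt}. $\Box$

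\end{document}
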